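# A short proof of the correspondence between quasiminimal AECs and quasiminimal pregeometry classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasey proved that quasiminimal abstract elementary classes are, up to a functorial expansion, the same as Zilber's quasiminimal pregeometry classes, and that Zilber's exchange axiom is redundant. We give a short, self-contained proof. Exchange follows from considering one maximal closed set that omits a point. Homogeneity over countable models follows from applying Baire's theorem to one subgroup of countable index. No amalgamation, stability, saturated models or isolation of types is needed. In a separate section we also prove the accompanying categoricity theorem directly.

## 1. Introduction

Zilber [Z] introduced quasiminimal pregeometry classes and proved their uncountable categoricity under an excellence axiom; see also Kirby [K]. Bays, Hart, Hyttinen, Kesälä and Kirby [BHHKK] showed that excellence is redundant. Haykazyan [H] gave a categoricity proof that uses $L_{\omega_1,\omega}$-elementary maps instead. Vasey then characterized these classes semantically. All terms below are defined in §2.

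**Theorem 1** (Vasey [V, 4.5, 4.10, 4.17]).

(a) *If $\mathbf K$ is a quasiminimal AEC, then $\mathcal C(\mathbf K)$ is a quasiminimal pregeometry class, which is unbounded if and only if $\mathbf K$ is. Moreover $\mathbf K(\mathcal C(\mathbf K))$ is the Galois Morleyization $\widehat{\mathbf K}$, a functorial expansion of $\mathbf K$.*

(b) *Suppose $\mathcal C$ satisfies the axioms of a quasiminimal pregeometry class, except possibly exchange. Then $\mathbf K(\mathcal C)$ is a quasiminimal AEC, which is unbounded if and only if $\mathcal C$ is, and $\mathcal C$ satisfies exchange.*

I know of no earlier proof other than Vasey's. It has two substantial parts, and we replace both.

**Exchange.** In [V], amalgamation for countable models is derived using a theorem of [V′]. Stability is then used to build an $\aleph_1$-saturated model, whose closure operator is homogeneous. Finally, a failure of exchange in a homogeneous closure space is shown to produce a dense linear order, whose analysis gives a contradiction. Here all of this is replaced by Lemma 4, a few lines inside one countable model.

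**Homogeneity over countable models (axiom II.2).** In [V], this is deduced from homogeneity over the empty set and the arguments of [BHHKK, 4.2, 5.2, 5.3]. These construct a binary tree of automorphisms to obtain non-splitting, deduce isolation of types, and then deduce homogeneity. Proposition 5 instead writes the required map as a composite of two maps. Its first step replaces the tree by a count of cosets and the classical Baire argument for subgroups of countable index. Its second step adapts the independence argument in [BHHKK, 5.2].

The preliminary Lemma 3 (see [V′, §2] and [V, §3]) and the routine verifications in §5 (see [K] and [V]) are known, but we prove them too. Beyond the definitions, we use only Zorn's lemma, the elementary theory of dimension in a pregeometry, and Baire's theorem. Bounded and unbounded classes are treated together.

The proof of Theorem 1 ends in §5. Vasey obtains the following consequence by quoting [Z], [K] and [BHHKK].

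**Theorem 2** ([V, 4.18]). *Let $\mathbf K$ be a quasiminimal AEC.*

(a) *Every bijection between bases of two models extends to an isomorphism.*

(b) *The Galois type of a finite tuple over a model is determined by its restrictions to finite sets.*

(c) *If $\mathbf K$ is unbounded, it has no maximal models. Up to isomorphism it then has exactly $\aleph_0$ countable models and exactly one model of each uncountable cardinality.*

In §6 we prove this too, without quoting those results. We use the device of exchanging basis elements from [Z] and [K, 3.3], and the shrinking reserve of basis elements from [H]. The new observation is that these glue isomorphisms by an explicit formula, so neither excellence nor infinitary logic is needed.

## 2. Definitions

"Countable" includes finite, and empty structures are allowed. We write $AB$ for $A\cup B$ and $Aa$ for $A\cup\{a\}$.

### Quasiminimal AECs

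An *abstract elementary class* (AEC) is a class $\mathbf K$ of $\tau$-structures with a partial order $\le$ refining the substructure relation. Both are invariant under isomorphism, and the following hold.

- *Coherence:* if $M_0,M_1\le N$ and $M_0\subseteq M_1$, then $M_0\le M_1$.
- *Unions:* the union of a $\le$-directed system is in $\mathbf K$ and is its least upper bound. (As usual, it is equivalent to require this only for well-ordered chains.)
- *Löwenheim–Skolem:* for some $\lambda\ge|\tau|+\aleph_0$, every $A\subseteq N\in\mathbf K$ lies in some $M\le N$ of size at most $|A|+\lambda$. The least such $\lambda$ is $\mathrm{LS}(\mathbf K)$.

A *$\mathbf K$-embedding* into $N$ is an isomorphism onto some $M\le N$. For $A\subseteq H\in\mathbf K$, put
$$\operatorname{cl}^H(A)=\bigcap\{M: A\subseteq M\le H\}.$$

Relate $(\bar a,A,H)$ to $(\bar a',A,H')$ if there are $\mathbf K$-embeddings of $H$ and $H'$ into a common model that fix $A$ pointwise and give $\bar a$ and $\bar a'$ the same image. The *Galois type* $\operatorname{gtp}(\bar a/A;H)$ is the class of $(\bar a,A,H)$ under the equivalence relation this generates.

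An AEC is *quasiminimal* if:

- **Q1.** $\mathrm{LS}(\mathbf K)=\aleph_0$.
- **Q2.** Some model is *prime*: it $\mathbf K$-embeds into every model.
- **Q3.** $\operatorname{cl}^H(A)\le H$ whenever $H$ is countable and $A\subseteq H$.
- **Q4.** For each countable $G\in\mathbf K$, there is at most one type $\operatorname{gtp}(x/G;H)$ with $G\le H$ and $x\in H\setminus G$.

It is *unbounded* if it contains a strictly increasing $\omega$-chain.

### Quasiminimal pregeometry classes

A closure operator is *finitary* if the closure of a set is the union of the closures of its finite subsets. It is a *pregeometry* if it also satisfies *exchange*: $a\in\operatorname{cl}(Ab)\setminus\operatorname{cl}(A)$ implies $b\in\operatorname{cl}(Aa)$. A *partial embedding* is a partial map preserving all quantifier-free formulas.

A *quasiminimal pregeometry class* is a class $\mathcal C$ of pairs $(H,\operatorname{cl}_H)$, with each $H$ a structure in a fixed vocabulary, such that the following hold for all members $H,H'$.

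- **0.** The class is nonempty and closed under isomorphism, its vocabulary is countable, and its members satisfy the same quantifier-free sentences.
- **I.1.** $\operatorname{cl}_H$ is a pregeometry on $H$ in which finite sets have countable closure.
- **I.2.** Every closed subset of $H$, with the induced structure and closure, is in $\mathcal C$.
- **I.3.** If $y\in\operatorname{cl}_H(X)$ and $f:H\rightharpoonup H'$ is a partial embedding defined on $Xy$, then $f(y)\in\operatorname{cl}_{H'}(f[X])$.
- **II.** Let $G\subseteq H$ and $G'\subseteq H'$ be countable and closed, or empty, and let $g:G\to G'$ be an isomorphism.
  - **II.1.** If $x\in H\setminus\operatorname{cl}_H(G)$ and $x'\in H'\setminus\operatorname{cl}_{H'}(G')$, then $g\cup\{(x,x')\}$ is a partial embedding.
  - **II.2.** If $g\cup f$ is a partial embedding, $X=\operatorname{dom}f$ is finite, and $y\in\operatorname{cl}_H(GX)$, then $g\cup f\cup\{(y,y')\}$ is a partial embedding for some $y'\in H'$.
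- **IV.** The union of a well-ordered $\le$-chain $(H_i)$ in $\mathcal C$, with closure $X\mapsto\bigcup_i\operatorname{cl}_{H_i}(X\cap H_i)$, is in $\mathcal C$.

Here $H\le H'$ means that $H$ is a substructure of $H'$ and $\operatorname{cl}_H(X)=\operatorname{cl}_{H'}(X)$ for all $X\subseteq H$. The class is *unbounded* if some member contains a sequence $(a_i)_{i<\omega}$ with $a_i\notin\operatorname{cl}(\{a_j:j<i\})$ for all $i$.

### The two constructions

$\mathbf K(\mathcal C)$ is the class of underlying structures of $\mathcal C$, ordered by $\le$.

Given an AEC $\mathbf K$, expand each $H\in\mathbf K$ to $\widehat H$ by adding the relation
$$R_p=\{\bar a:\operatorname{gtp}(\bar a/\emptyset;H)=p\}$$
for each Galois type $p$ of a finite tuple over $\emptyset$. These expansions, ordered as in $\mathbf K$, form the *Galois Morleyization* $\widehat{\mathbf K}$. By the definition of Galois types, $\mathbf K$-embeddings preserve each $R_p$ and its complement. So the reduct map $\widehat{\mathbf K}\to\mathbf K$ is an isomorphism of concrete categories, which is what *functorial expansion* means. Put
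$$\mathcal C(\mathbf K)=\{(\widehat H,\operatorname{cl}^H):H\in\mathbf K\}.$$

## 3. Closure and exchange

In §§3–4, $\mathbf K$ is a quasiminimal AEC and $H,H'\in\mathbf K$.

**Lemma 3.**

(a) *$\operatorname{cl}^H(A)\le H$ for all $A\subseteq H$. The closure operator $\operatorname{cl}^H$ is finitary, and countable sets have countable closure.*

(b) *$\mathbf K$-embeddings commute with closure. We may therefore drop the superscript.*

(c) *$\operatorname{gtp}(\bar a/A;H)=\operatorname{gtp}(\bar a'/A;H')$ if and only if some isomorphism $\operatorname{cl}^H(A\bar a)\to\operatorname{cl}^{H'}(A\bar a')$ fixes $A$ pointwise and sends $\bar a$ to $\bar a'$.*

*Proof.* (a) First let $A$ be finite. Take a countable $M\le H$ containing $A$ and put $C=\operatorname{cl}^M(A)$, so $C\le H$ by Q3. We show that $C$ lies in every $P\le H$ containing $A$, which gives $\operatorname{cl}^H(A)=C$.

Choose a countable $P_0\le P$ containing $A$, and a countable $M'\le H$ containing $M\cup P_0$. By coherence $M,P_0\le M'$, so $C'=\operatorname{cl}^{M'}(A)$ lies in $M\cap P_0$. By Q3 and coherence $C'\le M$. Hence $C\subseteq C'\subseteq P$.

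For arbitrary $A$, the closures of its finite subsets form a $\le$-directed system, by coherence. Their union is $\le H$, contains $A$, and lies in $\operatorname{cl}^H(A)$. So it equals $\operatorname{cl}^H(A)$.

(b) Isomorphisms commute with closure by definition. If $A\subseteq M\le H$, then $\operatorname{cl}^M(A)\le H$, and $\operatorname{cl}^H(A)\le M$ by coherence. So each of these closures contains the other.

(c) By (b), embeddings that relate the two triples map the two closures onto the same model. This gives the isomorphism, and such isomorphisms compose. Conversely, given the isomorphism, both triples are related to $(\bar a,A,\operatorname{cl}^H(A\bar a))$. ∎

Thus the closed subsets of $H$ are exactly the models $M\le H$. Axioms Q2 and Q4 now take the following form.

> **(P)** $\operatorname{cl}^H(\emptyset)\cong\operatorname{cl}^{H'}(\emptyset)$.
>
> **(U)** Let $g:G\to G'$ be an isomorphism between countable closed subsets of $H$ and $H'$. If $x\in H\setminus G$ and $x'\in H'\setminus G'$, then $g\cup\{(x,x')\}$ extends to an isomorphism $\operatorname{cl}(Gx)\to\operatorname{cl}(G'x')$.

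In (P), both sides are isomorphic to the closure of $\emptyset$ in a prime model. For (U), rename the elements of $H$ so that $g$ is the identity, and apply Q4 and Lemma 3(c).

**Lemma 4.** *Closure satisfies exchange.*

*Proof.* Let $a\in\operatorname{cl}(Ab)\setminus\operatorname{cl}(A)$. We may assume $A$ is finite, so $P=\operatorname{cl}(Aa)$ is countable. Unions of chains of closed sets are closed, so by Zorn's lemma there is a maximal closed $M$ with
$$A\subseteq M\subseteq P\setminus\{a\}.$$
A closed subset of $P$ properly containing $M$ contains $a$, and so equals $P$. Thus no closed set lies strictly between $M$ and $P=\operatorname{cl}(Ma)$.

We have $b\notin M$, since $a\in\operatorname{cl}(Ab)$. By (U), $\operatorname{cl}(Mb)$ is isomorphic to $\operatorname{cl}(Ma)$ over $M$. So no closed set lies strictly between $M$ and $\operatorname{cl}(Mb)$ either. But $M\subsetneq P\subseteq\operatorname{cl}(Mb)$. Hence $P=\operatorname{cl}(Mb)$, and $b\in P$. ∎

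Every model is therefore a pregeometry, and we may use bases and dimension. Applying (U) to one element at a time, for at most $\omega$ steps, gives:

> **(U\*)** Let $g:G\to G'$ be as in (U). Let $\beta:I\to I'$ be a bijection between countable sets independent over $G$ and $G'$ respectively. Then $g\cup\beta$ extends to an isomorphism $\operatorname{cl}(GI)\to\operatorname{cl}(G'I')$.

## 4. Homogeneity

Call a partial map $f:H\rightharpoonup H'$ *type-preserving* if, for each finite $X\subseteq\operatorname{dom}f$, the restriction $f|_X$ extends to an isomorphism $\operatorname{cl}(X)\to\operatorname{cl}(f[X])$. By Lemma 3(c), this says that $f$ preserves Galois types of finite tuples over $\emptyset$.

Isomorphisms between closed sets are type-preserving. So are restrictions, inverses and composites of type-preserving maps. If $f$ is type-preserving and $Xy\subseteq\operatorname{dom}f$, then Lemma 3(a),(b) give
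$$y\in\operatorname{cl}(X)\iff f(y)\in\operatorname{cl}(f[X]).\tag{1}$$

**Proposition 5.** *Let $g:G\to G'$ be an isomorphism between countable closed subsets of $H$ and $H'$. Suppose $\varphi=g\cup f$ is type-preserving, $X=\operatorname{dom}f$ is finite, and $y\in\operatorname{cl}(GX)$. Then $\varphi$ extends to a type-preserving map defined at $y$.*

*Proof.* Put $N=\operatorname{cl}(GX)$, which is countable, and $E=Xy$. Give $\operatorname{Aut}(G)$ the topology of pointwise convergence. It is a completely metrizable group, and the pointwise stabilizers $\operatorname{Aut}(G/A)$ of finite sets $A$ form a neighbourhood base at the identity.

*Step 1. There is a finite $A\subseteq G$ such that $\sigma\cup\mathrm{id}_E$ is a type-preserving map for all $\sigma\in\operatorname{Aut}(G/A)$.*

Let $S$ be the subgroup of those $\sigma\in\operatorname{Aut}(G)$ that extend to an automorphism of $N$ fixing $E$ pointwise. By (U\*), applied to a basis of $N$ over $G$, every $\sigma\in\operatorname{Aut}(G)$ has an extension $\tilde\sigma\in\operatorname{Aut}(N)$. If $\tilde\sigma$ and $\tilde\rho$ agree on $E$, then $\sigma^{-1}\rho\in S$. There are only countably many maps $E\to N$, so $S$ has countable index.

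By Baire's theorem, some coset of $S$ is dense in a nonempty open set. Translating, $S$ is dense in a neighbourhood of the identity, so its topological closure contains some $\operatorname{Aut}(G/A)$. For $\sigma\in\operatorname{Aut}(G/A)$, every finite part of $\sigma\cup\mathrm{id}_E$ is then contained in an automorphism of $N$, as required.

*Step 2. There is a $\mathbf K$-embedding $h:N\to H'$ that agrees with $\varphi$ on $AX$ and satisfies $h[G]=G'$.*

Among the finite sets $F$ with $A\subseteq F\subseteq G$, choose one minimizing $\dim(X/F)$. Let $I$ be a basis of $G$ over $F$. For finite $I_0\subseteq I$, additivity of dimension and the choice of $F$ give
$$\dim(I_0/FX)=\dim(I_0/F)+\dim(X/FI_0)-\dim(X/F)=|I_0|.$$
So $I$ is independent over $FX$. By (1), $\varphi[I]$ is independent over $\varphi[FX]$.

Since $FX$ is finite, $\varphi|_{FX}$ extends to an isomorphism $\operatorname{cl}(FX)\to\operatorname{cl}(\varphi[FX])$. By (U\*), this extends to a $\mathbf K$-embedding $h$ of $\operatorname{cl}(FXI)=N$ that agrees with $\varphi$ on $I$. Both $h$ and $g$ map $G=\operatorname{cl}(FI)$ onto $\operatorname{cl}(\varphi[FI])$, so $h[G]=G'$.

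*Conclusion.* We have $\sigma=h^{-1}g\in\operatorname{Aut}(G/A)$. By Step 1, the composite
$$h\circ(\sigma\cup\mathrm{id}_E)=g\cup f\cup\{(y,h(y))\}$$
is type-preserving. ∎

## 5. Proof of Theorem 1

### Part (a)

The partial embeddings $\widehat H\rightharpoonup\widehat H'$ are exactly the type-preserving maps. Indeed, a partial embedding preserves every $R_p$, and hence Galois types. Conversely, an isomorphism between closed sets is an isomorphism of the expanded substructures, so it preserves quantifier-free formulas.

We check the axioms for $\mathcal C(\mathbf K)$.

- **0.** The class is nonempty by Q2 and closed under isomorphism by Lemma 3(b). By (P), the empty map is a partial embedding between any two members. By (P) and (U\*), there is at most one model of each finite dimension, up to isomorphism. These models are countable and realize all Galois types of finite tuples over $\emptyset$. So only countably many symbols $R_p$ are added.
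- **I.1, I.2.** These follow from Lemmas 3 and 4.
- **I.3.** This is (1).
- **II.1.** For closed $G,G'$, apply (U). For empty $G,G'$, apply (U) to an isomorphism given by (P).
- **II.2.** For closed $G,G'$, this is Proposition 5. For empty $G,G'$, the map $f$ extends to an isomorphism on $\operatorname{cl}(X)$ by the definition of type-preserving.
- **IV.** The union of the chain is in $\mathbf K$, and its expansion is the union of the expansions. Its closure is given by the stated formula, by Lemma 3(a),(b).

By Lemma 3, $\widehat H\le\widehat H'$ holds in $\mathcal C(\mathbf K)$ exactly when $H\le H'$ holds in $\mathbf K$. Thus $\mathbf K(\mathcal C(\mathbf K))=\widehat{\mathbf K}$.

Finally, the union of a strictly increasing $\omega$-chain has infinite dimension. Conversely, the closures of the initial segments of an infinite independent sequence form such a chain. So the two notions of unboundedness agree.

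### Part (b)

By I.3 applied to identity maps, each structure $H$ determines $\operatorname{cl}_H$. The relation $\le$ is, by its definition, a coherent and isomorphism-invariant partial order. By I.2, the models $M\le H$ are exactly the closed subsets of $H$. Hence $\operatorname{cl}^H=\operatorname{cl}_H$, and Q3 holds.

By IV, the union of a well-ordered chain is an upper bound for it. It is closed in every other upper bound, because closure is finitary. Also $|\operatorname{cl}_H(A)|\le|A|+\aleph_0$ by I.1. So $\mathbf K(\mathcal C)$ is an AEC satisfying Q1.

Next we observe:

> **(BF)** Every partial embedding $g\cup f$ as in II.2 extends to an isomorphism $\operatorname{cl}(GX)\to\operatorname{cl}(G'\cup f[X])$.

To see this, enumerate these two countable sets and add their elements in turn, applying II.2 alternately to the map and to its inverse. By I.3, each chosen partner lies in the other set.

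By axiom 0, (BF) applies to the empty map. It shows that $\operatorname{cl}_H(\emptyset)$ is prime, giving Q2. By II.1, (BF) also applies to $\mathrm{id}_G\cup\{(x,x')\}$ whenever $G$ is a countable model and $x,x'$ lie outside $G$ in extensions of $G$. The resulting isomorphism shows that $x$ and $x'$ have the same Galois type over $G$, giving Q4.

So $\mathbf K(\mathcal C)$ is quasiminimal. By Lemma 4, each $\operatorname{cl}_H$ satisfies exchange. The two notions of unboundedness agree as in part (a). ∎

## 6. Categoricity

This section proves Theorem 2 and is not needed for Theorem 1.

Let $\mathbf K$ be a quasiminimal AEC, and fix a bijection $\beta:B\to B'$ between bases of $H,H'\in\mathbf K$. For $X\subseteq B$, write $\langle X\rangle=\operatorname{cl}(X)$ and $X-x=X\setminus\{x\}$.

An *$X$-map* is an isomorphism $\langle X\rangle\to\operatorname{cl}(\beta[X])$ extending $\beta|_X$. It restricts to a $Y$-map for each $Y\subseteq X$. By (P) and (U\*), $X$-maps exist for all countable $X$. An $X$-map and a $Y$-map are *compatible* if they agree on $\langle X\cap Y\rangle$.

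The next lemma glues $n$ maps at the cost of $n$ spare basis elements.

**Lemma 6.** *Let $V\subseteq B$ be countable, and let $x_1,\dots,x_n,s_1,\dots,s_n\in V$ be distinct. Put $V_k=V\setminus\{s_1,\dots,s_k\}$. Suppose $f_1,\dots,f_n$ are pairwise compatible, where $f_i$ is a $(V-x_i)$-map. Then some $V_n$-map is compatible with every $f_i$.*

*Proof.* We construct $V_k$-maps $h_k$ compatible with $f_1,\dots,f_k$, starting from any $V$-map $h_0$. Given $h=h_{k-1}$, write $T=V_{k-1}$, $x=x_k$ and $s=s_k$.

Let $\gamma$ be the automorphism $h^{-1}f_k$ of $\langle T-x\rangle$. It fixes $T-x$ pointwise. For $i<k$ it is the identity on $\langle T-x-x_i\rangle$, since $h$ and $f_k$ both agree there with $f_i$.

By (U), there is an isomorphism $\pi:\langle T-s\rangle\to\langle T-x\rangle$ that is the identity on $\langle T-s-x\rangle$ and sends $x$ to $s$. Define
$$h_k=h\,\pi^{-1}\gamma\,\pi .$$
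This is a $V_k$-map, because $\pi^{-1}\gamma\pi$ is an automorphism of $\langle V_k\rangle$ fixing $V_k=T-s$ pointwise.

The set $\langle T-s-x\rangle$ is fixed pointwise by $\pi$ and setwise by $\gamma$. On it, therefore, $h_k=h\gamma=f_k$. For $i<k$, the map $\pi$ sends $\langle T-s-x_i\rangle$ onto $\langle T-x-x_i\rangle$, where $\gamma$ is the identity. So $h_k=h=f_i$ on $\langle T-s-x_i\rangle$. ∎

**Proposition 7.** *Let $\mathcal D$ be a nonempty family of subsets of $B$ with $\bigcap\mathcal D$ infinite. Then any pairwise compatible family of $D$-maps $g_D$, for $D\in\mathcal D$, extends to a single $B$-map.*

*Proof.* Choose distinct $z_0,z_1,\ldots\in\bigcap\mathcal D$, and put $Z_m=\{z_j:j\ge m\}$. By recursion on the size of finite $X\subseteq B$, we choose $f_X$, an $XZ_m$-map for some $m$, such that:

> $(*)$ For each $Y\subseteq X$, the maps $f_X$ and $f_Y$ agree on $\langle YZ_m\rangle$ for all sufficiently large $m$.

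If $X\subseteq D$ for some $D\in\mathcal D$, let $f_X$ be the restriction of $g_D$ to $\langle XZ_0\rangle$. By compatibility this does not depend on $D$, and $(*)$ holds.

Otherwise write $X=\{x_1,\dots,x_n\}$, where $n\ge1$. For large $m$, the set $Z_m$ is disjoint from $X$, and each $f_{X-x_i}$ restricts to an $(X-x_i)Z_m$-map. For large $m$ these restrictions are pairwise compatible, since by $(*)$ the $i$th and $j$th both agree with $f_{X-x_i-x_j}$. Apply Lemma 6 with $V=XZ_m$ and spare elements $z_m,\dots,z_{m+n-1}$. It gives an $XZ_{m+n}$-map $f_X$ satisfying $(*)$ for each $Y=X-x_i$. The induction hypothesis then gives $(*)$ for all $Y$.

The restrictions $f_X|_{\langle X\rangle}$ form a directed system of isomorphisms. Since closure is finitary, their union is a $B$-map extending every $g_D$. ∎

**Proof of Theorem 2.** (a) If $B$ is countable, use (P) and (U\*). Otherwise take a countably infinite $D\subseteq B$ and apply Proposition 7 to a single $D$-map.

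(b) Let $G\le H,H'$, and suppose $\bar a\in H$ and $\bar a'\in H'$ have the same Galois type over each finite subset of $G$. We may assume $H=\operatorname{cl}(G\bar a)$ and $H'=\operatorname{cl}(G\bar a')$. The map $\varphi$ that fixes $G$ pointwise and sends $\bar a$ to $\bar a'$ is type-preserving. We must extend it to an isomorphism. If $G$ is countable, apply (BF) in $\mathcal C(\mathbf K)$.

Otherwise, take a basis $I$ of $G$, a basis $J\subseteq\bar a$ of $H$ over $G$, and a countably infinite $I_0\subseteq I$ with $\bar a\subseteq\operatorname{cl}(I_0J)$. By (1), $\beta=\varphi|_{IJ}$ is a bijection between bases of $H$ and $H'$. The countable case gives an $I_0J$-map that fixes $\operatorname{cl}(I_0)$ pointwise and sends $\bar a$ to $\bar a'$. It is compatible with the $I$-map $\mathrm{id}_G$. Proposition 7 extends the two to an isomorphism $H\to H'$.

(c) An unbounded class has a model of infinite dimension. By (a), every finite-dimensional model is isomorphic to a proper closed subset of it. Also by (a), every infinite-dimensional model is isomorphic to a proper closed subset of itself, obtained by omitting one basis element. So no model is maximal.

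Taking unions of chains gives arbitrarily large models, and taking closures of subsets of their bases gives models of every dimension. By (a), there is exactly one of each dimension. A model of countable dimension is countable, and a model of uncountable dimension $\kappa$ has cardinality $\kappa$. The stated counts follow. ∎

**Remark.** Lemma 4 and Theorem 2(a) do not use §4, and their proofs do not depend on $\mathrm{LS}(\mathbf K)$ being countable. Suppose $\mathrm{LS}(\mathbf K)=\lambda$, there is a prime model, and Q3 and Q4 hold for models of size at most $\lambda$. Then (U) and (U\*) hold for $|G|\le\lambda$, with $I$ still countable. The same proofs show that closure is a pregeometry and that models are determined by their dimension. In particular, there is at most one model of each cardinality above $\lambda$.

## References

Statement numbers refer to the arXiv versions.

[BHHKK] M. Bays, B. Hart, T. Hyttinen, M. Kesälä and J. Kirby, *Quasiminimal structures and excellence*, Bull. London Math. Soc. 46 (2014), 155–163. arXiv:1210.2008.

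[H] L. Haykazyan, *Categoricity in quasiminimal pregeometry classes*, J. Symbolic Logic 81 (2016), 56–64. arXiv:1308.1892.

[K] J. Kirby, *On quasiminimal excellent classes*, J. Symbolic Logic 75 (2010), 551–564. arXiv:0707.4496.

[V] S. Vasey, *Quasiminimal abstract elementary classes*, Arch. Math. Logic 57 (2018), 299–315. arXiv:1611.07380.

[V′] S. Vasey, *Shelah's eventual categoricity conjecture in universal classes: part I*, Ann. Pure Appl. Logic 168 (2017), 1609–1642. arXiv:1506.07024.

[Z] B. Zilber, *A categoricity theorem for quasi-minimal excellent classes*, in Logic and its Applications, Contemp. Math. 380, Amer. Math. Soc., 2005, 297–306.
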